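\documentstyle[preprint,prl,aps]{revtex}
\begin{document}
\draft
\title{Self-consistent structure of a strong magnetic impurity in a
weak-coupling superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The gap equation near a classical magnetic impurity in three dimensions is
solved analytically, with error bounds, for weak pairing $g$ and arbitrary
impurity strength. For a finite-range potential, the order parameter of
every ground state is given to leading order by the overlap of the spin-up and spin-down
scattering states of the normal metal. For a single-site impurity the ground
state is unique except at one exchange coupling. There the bound level jumps
symmetrically across zero, by an explicit multiple of $g\Delta_0^2$. We obtain
the order parameter at the impurity on both sides of this transition, and a
criterion for it to change sign. The criterion holds in the jellium limit,
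but fails for a band with a narrow peak at the Fermi level.
\end{abstract}
\narrowtext

A classical spin in an $s$-wave superconductor binds quasiparticles inside
the gap\cite{YSR}, and for strong exchange one of them enters the ground
state\cite{Sakurai}. Both effects appear with a uniform order parameter
$\Delta_0$. Close to a strong impurity, however, $\Delta(x)$ is far from
uniform. Flatt\'e and Byers\cite{FB} solved the three-dimensional
self-consistent problem numerically. They found that the spectrum is
discontinuous when the quasiparticle enters, and that $\Delta(0)$ turns
negative at the same coupling. Lattice calculations show the same
behavior\cite{Salkola,Meng,Theiler}. With several impurities, a level
crossing need not reverse the sign\cite{several}.

Analytic treatments have been more limited. They rely on the change in
$\Delta(x)$ being small\cite{Schlottmann,Meng}, and Ref.~\cite{Meng} points out
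that its approach gives no quantitative prediction near the transition. The
closest result is that of Farinacci {\it et al.}\cite{Farinacci}. Assuming that the other
states are unaffected, they identified the jump of $\Delta(x)$ with
the pair amplitude of the bound state, and estimated the jump of the level to
be of order $\Delta_0^2/[E_F\ln(\omega_D/\Delta_0)]$, with $\omega_D$ the Debye
frequency. They noted that the sign change depends on the value of $\Delta(0)$
just before the transition, which they did not determine.

We will solve the self-consistent problem by using the ratio of the gap to the
bandwidth, rather than the impurity strength, as the small parameter. The
results concern the absolute minimum of the mean-field energy, so no
assumption is made about which solution an iteration selects.

We work on the lattice ${\bf Z}^3$, with a finite-range hopping operator $h$
whose dispersion $\xi_k$ is even. The Fermi surface is a single closed surface
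of positive Gaussian curvature inside the zone, on which $\nabla\xi\ne0$. The
density of states per spin there is $N$. The impurity is a pair of real
potentials $V_\uparrow,V_\downarrow$ on finitely many sites. As in
Ref.~\cite{FB}, the attraction is local and acts only in the pairing channel, and
$\Delta(x)=\Delta_0+\eta(x)$ is real. The temperature is zero. In Nambu notation,
\begin{equation}
H_\eta=h\tau_z+\Delta\tau_x,\qquad G_\eta(z)=(z-H_\eta)^{-1},\qquad
W={\rm diag}(V_\uparrow,-V_\downarrow).
\end{equation}
The bulk gap obeys
$1/g=\frac12\int_k(\xi_k^2+\Delta_0^2)^{-1/2}=N\ln(1/\Delta_0)+O(1)$, where
$\int_k$ is the zone average. Up to a constant the energy is
${\cal E}={\cal E}_0+\Omega$, with
\begin{eqnarray}
{\cal E}_0(\eta)&=&{1\over g}\sum_x(\Delta^2-\Delta_0^2)
-{1\over2}{\rm Tr}\,(|H_\eta|-|H_0|),\nonumber\\
\Omega(\eta)&=&-{1\over\pi}\int_0^\infty d\omega\,
\ln|\det[1-WG_\eta(i\omega)]|.\label{energy}
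\end{eqnarray}
The terms linear in $\eta$ cancel in ${\cal E}_0$, which therefore extends to
square-summable $\eta$. A ground state is a minimum of ${\cal E}$ over such
$\eta$ with $|\Delta(x)|\le g$. This restriction excludes no solution of the
gap equation, since a pair amplitude cannot exceed $1/2$.

The answers are expressed through the normal-state Green's function
$R(z)=(z-h)^{-1}$, with kernel $R(x,z)$. We write $R(\pm iy)=S(y)\mp iA(y)$, where
$S=-h/(y^2+h^2)$ and $A=y/(y^2+h^2)$. At the Fermi level
$A(x,0)=\pi N\phi(x)$, with $\phi(x)=\langle e^{ik\cdot x}\rangle$. The brackets denote the
average with weight $\delta(\xi_k)/N$. We assume that the scattering states
$\Psi_{k\sigma}=[1-R(i0)V_\sigma]^{-1}e^{ik\cdot x}$ exist, that is, that the
inverse exists on the impurity sites. For a single site this is automatic.
Below, $C$ and $c$ are positive constants which depend on the band and the
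impurity, but not on $g$ or $x$. For sufficiently small $g$ we establish three
results.

(i) Ground states exist, and each of them satisfies
\begin{equation}
\left|{\Delta(x)\over\Delta_0}-\Phi(x)\right|\le Cg,\qquad
\Phi(x)={\rm Re}\,\langle\Psi_{k\uparrow}(x)\Psi^*_{k\downarrow}(x)\rangle.
\label{profile}
\end{equation}
Its levels with $|\epsilon|<\Delta_0/4$ differ from those of the uniform-gap
model by $O(\Delta_0^2)$.

(ii) Let $V_{\uparrow,\downarrow}=(V\mp J)\delta_{x,0}$. Define $R_0=R(0,i0)$ and
$J_0=|1-VR_0|/|R_0|$, and let $J$ range from zero to any fixed value above $J_0$.
The ground state is unique except at one coupling
$J_c=J_0+O(\Delta_0)$, where its spin changes from $0$ to $1/2$. As
$J\to J_c\mp0$ the bound level tends to $\pm E_*[1+O(\sqrt{\Delta_0})]$, where
\begin{equation}
E_*=g\Delta_0^2\sum_xP(x)^2\,[1+O(g)],\qquad
P(x)=-{J_0\over2\pi N}\,{\rm Im}\,{R_0^*\,R(x,i0)^2\over1-VR_0}.\label{jump}
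\end{equation}

(iii) In the same limits,
\begin{eqnarray}
\Delta(0)&=&{g\Delta_0\over4J_0}\,[B\pm1+o(1)],\label{onsite}\\
B&=&{4J_0\over\pi}\int_0^\infty d\omega\,{X\over X^2+4J_0^2A^2}
\sum_x[1-\phi(x)^2]\,|R(x,i\omega)|^2.\label{B}
\end{eqnarray}
Here $X=1-2VS+(V^2-J^2)(A^2+S^2)$, taken at $J=J_0$, with $A$ and $S$ evaluated at
$x=0$ and $y=\omega$. The term $o(1)$ vanishes as $g\to0$. Thus $\Delta(0)$ changes
sign at the transition if $|B|<1$, and does not if $|B|>1$.

We begin with some bounds on the homogeneous Green's function,
\begin{equation}
G_0(z)=S(y)\tau_z-(z+\Delta_0\tau_x)A(y)/y,\qquad y=\sqrt{\Delta_0^2-z^2}.
\label{G0}
\end{equation}
We need it only for $|{\rm Re}\,z|\le\Delta_0/2$, where $|\arg y|<\pi/4$. With
$r=1+|x|$, the usual stationary-phase analysis\cite{Koster} gives
\begin{equation}
|R(x,\pm iy)|\le Cw(x),\qquad w(x)={1\over r(1+|y|r)},\qquad
|\partial_yR(x,\pm iy)|\le C.\label{decay}
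\end{equation}
For a perturbation $f(x)\tau_x$, let $\sigma(f)=\sum_x|f|w^2$, and let $\kappa(f)$
be the operator norm of $(|y|^2+h^2)^{-1/4}|f|(|y|^2+h^2)^{-1/4}$. Both are subadditive.
Factoring each $|f|$ into two square roots shows that the $n$th term of the Dyson series,
between impurity sites, is at most $C\sigma(C\kappa)^{n-1}$. Furthermore,
\begin{equation}
\kappa(f)\le\min\left\{\|f\|_\infty/|y|,\ C\|f\|_2/\sqrt{|y|}\right\}.
\label{kappa}
\end{equation}
The second bound holds because the squared Hilbert-Schmidt norm of
$|f|^{1/2}(|y|^2+h^2)^{-1/2}|f|^{1/2}$ is at most
$\|f\|_2^2\int_k(|y|^2+\xi_k^2)^{-1}$.

These bounds limit the energy which the impurity can gain from any pair field.
Let $\Omega_N$ be the value of $\Omega$ at $\Delta=0$. For small $\Lambda$,
\begin{equation}
|\Omega-\Omega_N|\le C\Lambda\quad\mbox{if}\quad\Delta=f+f',\quad
\|f\|_\infty\le\Lambda,\quad\|f'\|_2^2\le\Lambda.\label{gain}
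\end{equation}
To see this, expand about the normal state for $\omega>M\Lambda$, with $M$ a large
constant. There $\kappa\le C\sqrt{\Lambda/\omega}$ and
$\sigma\le C\Lambda/[\omega(1+\omega)]+C\sqrt\Lambda/(1+\omega)^2$. The normal
$T$-matrix is bounded by assumption. It is diagonal in Nambu space, so the
first-order change of $\ln\det$ vanishes. The rest is
$O(\sigma^2+\sigma\kappa)$, whose integral is $O(\Lambda)$. For
$\omega<M\Lambda$ we use $|\partial_\omega\ln\det|\le\pi\,{\rm rank}(W)/\omega$,
which holds for any host\cite{Krein}. Both logarithms are then bounded by
$C+C\ln(M\Lambda/\omega)$, whose integral is again $O(\Lambda)$.

The cost of deforming the condensate can also be bounded without assuming that
$\eta$ is small. We square the Hamiltonian and use concavity, as Kennedy and
Lieb did for the Peierls problem\cite{KL}. (Bounds serving a similar purpose
near $T_c$ appear in Ref.~\cite{FHSS}.) Put $\rho=\Delta^2-\Delta_0^2$,
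$y^2=\omega^2+\Delta_0^2$, and
\[
Y=(y^2+h^2)^{-1/2}(\rho+i\tau_y[h,\eta])(y^2+h^2)^{-1/2}.
\]
The middle factor is $H_\eta^2-H_0^2$. By the bulk gap equation,
\begin{equation}
{\cal E}_0={1\over2\pi}\int_0^\infty d\omega\,{\rm Tr}\,[Y-\ln(1+Y)]
\ge{1\over8\pi}\int_{\Delta_0}^1dy\,\min\{{\rm Tr}\,Y^2,1\}.\label{cost}
\end{equation}
The inequality uses $t-\ln(1+t)\ge t^2/[2(1+|t|)]$ and $d\omega\ge dy$. For $y\le1$,
\begin{eqnarray}
{\rm Tr}\,Y^2&=&2\int_q\int_k{|\rho_q|^2+(\xi_{k+q}-\xi_k)^2|\eta_q|^2\over
(y^2+\xi_k^2)(y^2+\xi_{k+q}^2)}
\ge{c\,m(y)\over y}+{c\over y^3}\int_{|q|<y}|\rho_q|^2,\label{Y2}\\
m(y)&=&\int_q|\eta_q|^2\min\{1,q^2/y^2\}.\nonumber
\end{eqnarray}
Indeed, no translation maps the Fermi surface into itself, and its normals take
all directions. By compactness, for each $q$ there is a ball of fixed radius,
centered on the surface, in which $|\xi_{k+q}-\xi_k|\ge c|q|$. Restricting $k$
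to the part of this ball with $|\xi_k|<y$ gives Eq.~(\ref{Y2}).

Now take any $\eta$ with ${\cal E}(\eta)\le{\cal E}(0)$, and set
$e=30{\cal E}_0+\Delta_0$. Equation (\ref{gain}) with $\Lambda=g$ gives
$e\le Cg$. By Eq.~(\ref{cost}), ${\rm Tr}\,Y^2\le1$ for some $y$ between $e$ and
$2e$. Since $m(y)$ decreases and $y^2m(y)$ increases with $y$,
Eqs.~(\ref{cost}) and (\ref{Y2}) imply
\begin{equation}
m(e)\le Ce,\qquad\int_e^1{dy\over y}\,m(y)\le Ce,\qquad
\int_{|q|<e}|\rho_q|^2\le Ce^3.\label{three}
\end{equation}
Divide $\eta$ at the wavenumber $|q|=\sqrt e$. The first inequality and
Cauchy-Schwarz give $\|\eta_<\|_\infty\le Ce^{5/4}$ for the long-wavelength part. The second gives
$\|\eta_>\|_2^2\le Ce/\ln(1/e)$ for the remainder. Using Eq.~(\ref{gain}) again,
\[
e\le C\left[\Delta_0+e^{5/4}+e/\ln(1/e)\right].
\]
Since $e$ is small, $e\le C\Delta_0$.

It remains to control the part $\eta'$ with $|q|<e$. The bound on $m(e)$ gives
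$\|\eta'\|_\infty\le Ce^2$ and $\|\eta-\eta'\|_2^2\le Ce$. The part of $\eta^2$
with $|q|<e$ therefore has norm at most $Ce^2\|\eta'\|_2+Ce^{5/2}$. As
$2\Delta_0\eta=\rho-\eta^2$, the last inequality in Eq.~(\ref{three}) yields
$\|\eta'\|_2^2\le C\Delta_0$. Altogether,
\begin{equation}
\int_q\ln(2+|q|/\Delta_0)\,|\eta_q|^2\le C\Delta_0.\label{apriori}
\end{equation}

We next show that the energy has a convergent expansion throughout the region
(\ref{apriori}). The quadratic part of ${\cal E}_0$ is
$\int_qK(q)|\eta_q|^2$, where
\begin{equation}
K(q)={1\over g}-\chi(q)={1\over2\pi}\int_0^\infty d\omega\int_k
{4\Delta_0^2+(\xi_{k+q}-\xi_k)^2\over(y^2+\xi_k^2)(y^2+\xi_{k+q}^2)}.
\end{equation}
The susceptibility $\chi$ is a bubble of two $G_0$'s, so
$|\chi(x)|\le C\int w^2d\omega\le C/r^3$. The function $K(q)$ lies between two
constant multiples of $\ln(2+|q|/\Delta_0)$. The lower bound follows as in
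Eq.~(\ref{Y2}), and the upper from
$(\xi_{k+q}-\xi_k)^2\le\min\{Cq^2,2\xi_k^2+2\xi_{k+q}^2\}$.

Define the norm $\|\eta\|_*^2=g\int_qK|\eta_q|^2$. It obeys
$cg\|\eta\|_2^2\le\|\eta\|_*^2\le C\|\eta\|_2^2$, and Eq.~(\ref{apriori}) reads
$\|\eta\|_*^2\le Cg\Delta_0$. Dividing any $\eta$ at $|q|=\sqrt{\Delta_0}$ gives
$\|\eta_>\|_2\le C\|\eta\|_*$ and
$\|\eta_<\|_\infty\le C\Delta_0^{3/4}g^{-1/2}\|\eta\|_*$. H\"older's inequality and
Eq.~(\ref{kappa}) then give
\begin{equation}
\|\eta\|_\infty\le\|\eta\|_{5/2}\le C\|\eta\|_*,\qquad
\sum_x{1+\ln r\over r^2}|\eta|\le C\|\eta\|_*,\qquad
\kappa(\eta)\le{C\|\eta\|_*\over\sqrt{|y|}}.\label{norms}
\end{equation}
In particular $\sigma(\eta)\le C\|\eta\|_*/(1+|y|)^2$. The Dyson series about
$G_0$ converges on the much larger ball $\|\eta\|_*\le c\sqrt{\Delta_0}$, also when
continued to complex $\eta$. The terms of order $n\ge3$ in ${\cal E}_0$ are
$(2\pi n)^{-1}\int d\omega\,{\rm Tr}\,(G_0\eta\tau_x)^n$. Each trace is at most
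$C\|\eta\|_2^2(C\kappa)^{n-2}/y$, so these terms sum to
$O(\|\eta\|_*^3/g\sqrt{\Delta_0})$.

The impurity term is singular when a level crosses zero, so we move the
integration line to ${\rm Re}\,z=\mu$. Since $H_0+W$ has at most ${\rm rank}(W)$
levels in the gap, we can choose $\mu\in[\Delta_0/4,\Delta_0/2]$ at a distance of at least
$c\Delta_0$ from all of them. On this line $T=(1-WG_0)^{-1}W$ is bounded. For
$|\omega|\ge M\Delta_0$ this follows from Eqs.~(\ref{G0}) and (\ref{decay}) by
comparison with the normal state. For smaller $|\omega|$, write
$T=W+W{\cal G}W$ with ${\cal G}=(z-H_0-W)^{-1}$, and let $z_1=\mu+iM\Delta_0$.
For an impurity orbital $a$,
$\|{\cal G}(z_1)a\|^2=|{\rm Im}\,{\cal G}_{aa}(z_1)|/M\Delta_0\le C/\Delta_0$.
Also $|z-\epsilon|\ge c|z_1-\epsilon|$ on the spectrum. The resolvent identity thus
bounds ${\cal G}(z)-{\cal G}(z_1)$ on the impurity sites.

Let $\Omega_\mu$ be the integral in Eq.~(\ref{energy}) along the new line. Its
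dependence on $\eta$ enters through $\ln\det[1-T(G_\eta-G_0)]$. Beyond first
order this is $O(\sigma^2+\sigma\kappa)$, which integrates to
$O(\|\eta\|_*^2)$. Hence $U=g({\cal E}_0+\Omega_\mu)$ is analytic on the large
ball, and
\begin{eqnarray}
U(\eta)&=&U(0)+g\sum_x\eta\,(K\eta-2s)
+O\left(g\|\eta\|_*^2+\|\eta\|_*^3/\sqrt{\Delta_0}\right),\label{U}\\
s(x)&=&-{1\over\pi}\,{\rm Re}\int_0^\infty d\omega\,
(G_0TG_0)_{12}(x,x;\mu+i\omega).\label{s}
\end{eqnarray}
By Cauchy's estimates the remainder may be differentiated. In particular, $U$ is
strictly convex in the region (\ref{apriori}).

Moving the line fills the levels between $0$ and $\mu$, and no level crosses
$\mu$ within the ball. Therefore $g{\cal E}=U-gL+{\rm const}$, with
$L=\sum_{0<\epsilon_j<\mu}\epsilon_j$. A normalized bound state with
$|\epsilon|\le\Delta_0/2$ satisfies $\psi=G_\eta(\epsilon)W\psi$. On the
impurity sites $|\psi|^2\le C\Delta_0$, because the full Green's function is
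bounded there at $z=\mu+i\Delta_0$. A variation $\zeta$ of $\eta$ thus moves the
level by at most
\begin{equation}
\sum_x|\zeta||\psi|^2\le C\Delta_0[\sigma(\zeta)+\kappa(\zeta)\kappa(\eta)\sigma(\eta)]
\le C\Delta_0\|\zeta\|_*.\label{lip}
\end{equation}
The levels are also continuous under weak convergence of $\eta$, which implies
convergence of $G_\eta$ on the impurity sites. Together with the convexity of $U$,
this shows that the minimum of ${\cal E}$ is attained. At any minimum the
gradient of $U$ has norm at most $Cg\Delta_0$.

We can now evaluate the profile. The off-diagonal elements of $G_0$ and $T$
carry a factor $\Delta_0/|y|$, so the integrand of Eq.~(\ref{s}) is bounded by
$C\Delta_0w^2/|y|$. The ranges $\omega<M\Delta_0$ and $\omega>1/r$ contribute
$O(\Delta_0/r^2)$. Between them, Eq.~(\ref{decay}) lets us replace $G_0$ by
${\rm diag}[R(i0),-R(-i0)]-(\Delta_0/\omega)A(0)\tau_x$ and work to first order in
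the last term. The error is $O(\Delta_0/\omega+\omega r)$ times the bound on the
integrand, and also integrates to $O(\Delta_0/r^2)$. To this order
\[
{\cal G}_{12}=-{\Delta_0\over\omega}\,[1-R(i0)V_\uparrow]^{-1}A(0)
[1-V_\downarrow R(-i0)]^{-1},
\]
whose diagonal has real part $-\pi N\Delta_0\Phi(x)/\omega$. Since
$|\Phi-1|\le C/r^2$, integration gives
\[
gs=\Delta_0(\Phi-1)+O\left(g\Delta_0(1+\ln r)/r^2\right).
\]

Put $\bar\eta=\Delta_0(\Phi-1)$, so that $\|\bar\eta\|_*\le C\Delta_0$. The function
$\bar\eta-gK\bar\eta=g\chi\bar\eta$ obeys the same bound as the last error term.
By Eqs.~(\ref{norms}) and (\ref{U}), the condition on the gradient becomes
\[
\|\eta-\bar\eta\|_*\le C\left(g\Delta_0+g\|\eta\|_*+\|\eta\|_*^2/\sqrt{\Delta_0}\right).
\]
We know that $\|\eta\|_*/\sqrt{\Delta_0}\le C\sqrt g$. It follows first that
$\|\eta\|_*\le C\Delta_0$, and then that
\begin{equation}
\|\eta-\bar\eta\|_*\le Cg\Delta_0.\label{close}
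\end{equation}
With Eqs.~(\ref{norms}) and (\ref{lip}) this proves (i). For
$V_\uparrow=V_\downarrow$, Eq.~(\ref{profile}) reduces to the known proportionality of
$\Delta(x)$ to the local density of states\cite{MaLee}. For a magnetic impurity,
the difference between the up and down waves, which produces the electron-hole
asymmetry of Ref.~\cite{FB}, also fixes the loss of pairing.

We turn to the transition at a single-site impurity, $W=V\tau_z-J$. From
Eq.~(\ref{G0}),
\begin{equation}
D(z)=\det(1-WG_0)=X(y)-2JA(0,y)\,z/y.\label{D}
\end{equation}
Here $X(0)$ vanishes only at $J=J_0$. The impurity scatters only the wave $\phi$,
into $(\phi+V_\sigma\tilde\phi)/(1-V_\sigma R_0)$, where
$\tilde\phi(x)=S(x,0)-\phi(x)S(0,0)$ is real. Consequently
\begin{equation}
\Phi=1-\phi^2+{X(0)\,(\phi+V_\uparrow\tilde\phi)(\phi+V_\downarrow\tilde\phi)
\over X(0)^2+(2\pi NJ)^2},\label{Phi1}
\end{equation}
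and $\Phi=1-\phi^2$ at $J_0$.

Outside a small fixed interval around $J_0$, $D$ has no zero with
$|z|<c\Delta_0$. We may then take $\mu=0$, and convexity gives a unique ground
state. Inside the interval $D$ has just one zero with $|z|\le\Delta_0/2$. It is
simple, lies within $\Delta_0/8$ of the origin, and has $J$ derivative below
$-c\Delta_0$. The pair field changes the determinant by $O(\|\eta\|_*)$. By
Rouch\'e's theorem the level $\epsilon(\eta)$ is analytic in $\eta$ and $J$ on the
large ball, with $|\epsilon(\eta)-\epsilon(0)|\le C\Delta_0\|\eta\|_*$.

Now choose $\mu=-\Delta_0/4$, so that $U$ describes the empty level and
$g{\cal E}=U+g\min\{0,\epsilon\}+{\rm const}$. We interpolate with a fractional
occupation $0\le\nu\le1$, as in the Slater-Janak method\cite{Janak}. Each
$U+g\nu\epsilon$ is strictly convex in the region (\ref{apriori}), and its minimum
$\eta_\nu$ satisfies Eq.~(\ref{close}). The only candidates for the ground state
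are $\eta_0$ and $\eta_1$, with spins $0$ and $1/2$. Their energy difference is
\begin{equation}
\delta{\cal E}(J)=\int_0^1d\nu\,\epsilon(\eta_\nu)=\epsilon(0)+O(\Delta_0^2).
\label{diff}
\end{equation}
By stationarity, its $J$ derivative is
$\partial_J\epsilon(\eta_1)+g^{-1}[\partial_JU(\eta_1)-\partial_JU(\eta_0)]$.
Cauchy's estimate in $J$ shows that the first term is below $-c\Delta_0$ and that the
gradient of $\partial_JU$ is $O(\Delta_0)$. Since
$\|\eta_1-\eta_0\|_*\le Cg\Delta_0$, the second term is $O(\Delta_0^2)$. Thus
$\delta{\cal E}$ has exactly one zero $J_c$, and Eqs.~(\ref{D}) and (\ref{diff}) give
$J_c=J_0+O(\Delta_0)$.

For the normalized bound state $\psi=(u,v)$ we have $\partial\epsilon/\partial\eta(x)=2p(x)$,
with $p=uv$. We compute $p$ at $\eta=0$ and at the coupling $J_0+O(\Delta_0)$ where
$\epsilon(0)=0$. There $Z=u+iv$ solves
$(h+V\delta_{x,0}-i\Delta_0)Z=JZ^*(0)\delta_{x,0}$. Writing $R_1=R(0,i\Delta_0)$,
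\[
Z(x)=Z(0){R(x,i\Delta_0)\over R_1},\qquad
{Z(0)^2\over|Z(0)|^2}=-{JR_1\over1-VR_1},\qquad
|Z(0)|^2={\Delta_0|R_1|^2\over A(0,\Delta_0)}.
\]
By Eq.~(\ref{decay}), $p=\frac12{\rm Im}\,Z^2$ differs from $\Delta_0P$ by
$O(\Delta_0^{3/2})$ in the norm $\|\cdot\|_2$. Note that $P(0)=1/2J_0$ is nonzero and
$|P|\le C/r^2$.

Differentiating the stationarity condition with respect to $\nu$ gives
\[
{d\epsilon(\eta_\nu)\over d\nu}=-g\sum_x\epsilon'\,(U''+g\nu\epsilon'')^{-1}\epsilon',
\]
where the primes on $U$ and $\epsilon$ denote derivatives with respect to $\eta$. All $\eta_\nu$ lie within $C\Delta_0$ of
the center of a ball of analyticity of radius $c\sqrt{\Delta_0}$. At $J_c$ this slope is
therefore a constant, which we call $-2E_*$, up to a relative error
$O(\sqrt{\Delta_0})$. The mean of $\epsilon(\eta_\nu)$ vanishes by Eq.~(\ref{diff}),
so its end values are $\pm E_*$ to the same accuracy. Finally, Eq.~(\ref{U}) gives
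$U''=2gK[1+O(g)]$ as a quadratic form, and so
$E_*=\Delta_0^2\sum_xPK^{-1}P\,[1+O(g)]$. In $K^{-1}=g+gK^{-1}\chi$ the second term
contributes $O(g^2)$ to this sum, by Eq.~(\ref{norms}). This proves (ii).

The order parameter at the impurity requires one more order in $g$, since
$\Phi(0)=0$ at $J_0$. We use the gap equation on that site, which is
stationarity with respect to $\eta(0)$:
\begin{equation}
\Delta(0)=-{g\over2\pi}\int_{-\infty}^\infty d\omega\,
{G_{\eta,12}(0,0;z)\over\det[1-WG_\eta(z)]},\qquad z=\mp{\Delta_0\over4}+i\omega.
\end{equation}
The upper sign refers to the empty level. The denominator is bounded away from
zero, and differs by $O(\Delta_0)$ from $D(z)$ at $J=J_0$. The numerator is
\[
-{\Delta_0A\over y}+\sum_x\eta(x)\,(G_{0,11}G_{0,22}+G_{0,12}^2)(x)
+O\left({\Delta_0^2\over\sqrt{|y|}(1+|y|)^2}\right).
\]
Both corrections contribute $o(g\Delta_0)$. In the first term we use the identity
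\[
{A\over yD}=-{1\over2J_0z}+{X\over2J_0zD}.
\]
The pole contributes $\pm g\Delta_0/4J_0$. The remainder is bounded, since
$X=O(|y|)$, and its real part falls as $\omega^{-2}$. Dominated convergence lets us
replace it by its normal-state value, with $D=X-2iJ_0A\,{\rm sgn}\,\omega$. Because
$A/\omega=\sum_x|R(x,i\omega)|^2$, this gives the first term in the square
bracket of Eq.~(\ref{B}).

In the sum over $x$, Eqs.~(\ref{close}) and
(\ref{Phi1}) allow the replacement $\eta\to-\Delta_0\phi^2$, with an error
$O(g^2\Delta_0)$ in $\Delta(0)$. The product of Green's functions is bounded by
$Cr^{-2}(1+|\omega|)^{-2}$ and tends to $-|R(x,i\omega)|^2$. This gives the term
$-\phi^2$ in Eq.~(\ref{B}), and proves (iii).

We now evaluate these expressions for two bands, with $V=0$. In each case a band
parameter is sent to zero after the limit $g\to0$. It is convenient to write
\begin{equation}
B={1\over\pi}\int_0^\infty{d\omega\over\omega}\,Q\;\overline{1-\phi^2},\qquad
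Q={4J_0AX\over X^2+4J_0^2A^2},\label{B2}
\end{equation}
where the bar is the spatial average with weight $|R(x,i\omega)|^2$.

The jellium limit is $k_F\to0$ in $\xi_k=2\sum_i(1-\cos k_i)-k_F^2$, with
$E_F=k_F^2$ and $N\simeq k_F/4\pi^2$. Set $\omega=k_F^2\sinh2t$ and
$\gamma=k_F(\sinh t-i\cosh t)$. At fixed $t$ and $k_F|x|$,
$R(x,i\omega)\simeq-e^{-\gamma|x|}/4\pi|x|$, while
$R(0,i\omega)-R_0\simeq(\gamma+ik_F)/4\pi$. Hence $X/2J_0A\to\tanh t$ and
$Q\to\tanh2t$. Also $\phi^2\to\int_0^12(1-b)\cos(2bk_F|x|)\,db$, and the spatial
average of this cosine is $\sinh^2t/(b^2+\sinh^2t)$.

The limit may be taken inside
Eq.~(\ref{B2}). For $\omega<E_F$ we have $|Q|\le C\omega/E_F$, and for $\omega>E_F$
we have $\overline{1-\phi^2}\le Ck_F^2\,\overline{x^2}\le CE_F/\omega$. Therefore
\begin{eqnarray}
B&\to&{4\over\pi}\int_0^1db\int_0^\infty dt\,{(1-b)b^2\over b^2+\sinh^2t}
={4\over\pi}\int_0^1db\,{b(1-b)\arccos b\over\sqrt{1-b^2}}\nonumber\\
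&=&2-{3\over\pi}-{\pi\over4}\approx0.26.
\end{eqnarray}
The order parameter reverses at $J_c$, as Ref.~\cite{FB} found for a Gaussian
potential. Its values after and before the transition are in the ratio
$(B-1)/(B+1)\approx-0.59$. Self-consistency is essential here. A single
iteration of the gap equation omits $\phi^2$ from Eq.~(\ref{B2}), and $B$ would
then diverge as $k_F\to0$.

In the same limit $P(x)\simeq\sin(2k_F|x|)/8\pi k_Fx^2$, so
$\sum_xP^2\simeq1/16k_F$ and
\begin{equation}
E_*\simeq{\pi^2\over4}\,gN\,{\Delta_0^2\over E_F}.
\end{equation}
This confirms the scaling estimated in Ref.~\cite{Farinacci} and supplies its
coefficient.

For the second band take $\xi_k=\tilde\xi_k^3+\delta^2\tilde\xi_k$, where $\tilde\xi_k$
is the first band at a fixed small $k_F$. The Fermi surface and $\phi$ do not
depend on $\delta$, but the density of states acquires a peak of width $\delta^3$. Put
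$\omega=\delta^3\tilde\omega$, and let $\tilde N$ be the density of states of $\tilde\xi$. As
$\delta\to0$,
\[
\delta^2R(0,i\omega)=\int{\tilde N(\delta t)\,dt\over i\tilde\omega-t^3-t}
\to-{2\pi i\tilde N(0)\over a},\qquad a=3b^2-1,\quad\tilde\omega=b^3-b.
\]
Here $t=-ib$, with $b>1$, is the only pole in the lower half plane. It follows that
$Q\to8a(a^2-4)/(a^2+4)^2$. The same integral gives
$|Q|\le C\min\{\tilde\omega,\tilde\omega^{-2/3}\}$ uniformly in $\delta$.

At fixed $\tilde\omega$, each
$|R(x,i\omega)|^2$ is $O(\delta^{-4})$, whereas their sum is of order $\delta^{-5}$.
Since $\phi$ vanishes at infinity, $\overline{\phi^2}\to0$. With
$d\tilde\omega/\tilde\omega=3a\,da/[2(a+1)(a-2)]$ we obtain
\begin{equation}
B\to{12\over\pi}\int_2^\infty{a^2(a+2)\,da\over(a+1)(a^2+4)^2}
>{12\over\pi}\int_2^\infty{a^2\,da\over(a^2+4)^2}={3\over4}+{3\over2\pi}>1.
\end{equation}
For small $\delta$ and then small $g$, the quasiparticle enters the ground state
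while $\Delta(0)$ remains positive. By Eq.~(\ref{Phi1}), $\Delta(0)$ is negative at
larger $J$, so it passes continuously through zero beyond the transition. The
coincidence of the sign change with the transition thus depends on the band
structure, even for one single-site impurity.

We note that the spin-zero solution remains self-consistent slightly beyond $J_c$,
as long as its level is positive. This may be why iterative calculations show a level
which reaches zero before it jumps\cite{Meng,Theiler}, whereas in the ground state the
jump is symmetric. Our results are statements about mean-field theory with a
real order parameter and a classical spin. We have not evaluated the constants in
the error bounds, nor treated nonzero temperature or fluctuations of the pair field.

\begin{references}
\bibitem{YSR} L. Yu, Acta Phys. Sin. {\bf 21}, 75 (1965); H. Shiba, Prog. Theor.
Phys. {\bf 40}, 435 (1968); A. I. Rusinov, JETP Lett. {\bf 9}, 85 (1969).

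\bibitem{Sakurai} A. Sakurai, Prog. Theor. Phys. {\bf 44}, 1472 (1970).

\bibitem{FB} M. E. Flatt\'e and J. M. Byers, Phys. Rev. Lett. {\bf 78}, 3761
(1997), cond-mat/9607092; Phys. Rev. B {\bf 56}, 11213 (1997).

\bibitem{Salkola} M. I. Salkola, A. V. Balatsky, and J. R. Schrieffer, Phys. Rev. B
{\bf 55}, 12648 (1997). For a review see A. V. Balatsky, I. Vekhter, and J.-X. Zhu,
Rev. Mod. Phys. {\bf 78}, 373 (2006).

\bibitem{Meng} T. Meng, J. Klinovaja, S. Hoffman, P. Simon, and D. Loss, Phys. Rev.
B {\bf 92}, 064503 (2015).

\bibitem{Theiler} A. Theiler, C. R. Ast, and A. M. Black-Schaffer, arXiv:2502.04196
and arXiv:2602.08827.

\bibitem{several} D. K. Morr and J. Yoon, Phys. Rev. B {\bf 73}, 224511 (2006);
K. Bj\"ornson, A. V. Balatsky, and A. M. Black-Schaffer, arXiv:1609.07626.

\bibitem{Schlottmann} A. I. Rusinov, Sov. Phys. JETP {\bf 29}, 1101 (1969);
P. Schlottmann, Phys. Rev. B {\bf 13}, 1 (1976).

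\bibitem{Farinacci} L. Farinacci {\it et al.}, Phys. Rev. Lett. {\bf 121}, 196803
(2018), and its Supplemental Material, arXiv:1807.01344.

\bibitem{Koster} The method goes back to G. F. Koster, Phys. Rev. {\bf 95}, 1436
(1954). For small $E$ and $x\ne0$, stationary phase on a curved surface gives
$\int_k\delta(\xi_k-E)e^{ik\cdot x}=r^{-1}\sum_\pm a_\pm e^{\pm i|x|k(E)}$. The $a_\pm$
are smooth in $E$, uniformly in $x$, and $k(E)$ is analytic with $k'\ne0$. With $k$ as
the variable, the integral against $1/(\pm iy-E)$ is $r^{-1}$ times the Fourier
transform of a smooth, compactly supported function multiplied by a simple pole. That transform is
bounded. One integration by parts gains a factor $1/|y|r$, and a derivative in $y$
costs a factor $r$. Energies away from the Fermi level, and values of $y$ which are not
small, give rapidly decaying terms.

\bibitem{Krein} By Krein's theorem, for a self-adjoint $W$ of finite rank,
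$\ln\det[1-WG(z)]=\int\vartheta(t)\,dt/(t-z)$ with
$|\vartheta|\le{\rm rank}(W)$. See D. R. Yafaev, {\it Mathematical Scattering Theory:
General Theory} (AMS, Providence, 1992), Chap.~8.

\bibitem{KL} T. Kennedy and E. H. Lieb, Phys. Rev. Lett. {\bf 59}, 1309 (1987).

\bibitem{FHSS} R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math.
Soc. {\bf 25}, 667 (2012); A. Deuchert, arXiv:1703.04616.

\bibitem{MaLee} M. Ma and P. A. Lee, Phys. Rev. B {\bf 32}, 5658 (1985).

\bibitem{Janak} J. F. Janak, Phys. Rev. B {\bf 18}, 7165 (1978).
\end{references}
\end{document}
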